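\documentclass[11pt]{amsart}

\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\MM}{\mathcal M}
\newcommand{\EE}{\mathcal E}
\newcommand{\LL}{\mathcal L}
\newcommand{\TT}{\mathcal T}
\newcommand{\ii}{\mathrm i}
\newcommand{\Sym}{{\rm Sym}}
\newcommand{\ran}{\operatorname{Ran}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\step}[1]{\medskip\noindent\underline{Step #1:}\ }

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}[lemma]{Theorem}

\begin{document}

\title[Purely AC spectrum in all bands]{Purely AC spectrum in all bands for random Schr\"odinger operators with decaying matrix-valued potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We study discrete one-dimensional Schr\"odinger operators with independent, centered, matrix-valued potentials. For summable variances we determine, up to an explicit finite set, the range of energies at which the randomness excludes embedded eigenvalues. If the potential mixes the channels irreducibly, this range is the whole essential spectrum. No regularity of the distributions is required. We also prove a converse for non-summable variances. For the Anderson model on a strip, with any bounded centered non-constant law and any bounded symmetric envelope without zeros, this gives a dichotomy: almost surely the essential spectrum is purely absolutely continuous (ac) if the envelope is square summable, and there is no ac spectrum otherwise. This strengthens results of Froese, Hasler, and Spitzer and confirms an expectation of Gonz\'alez and Sadel.
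\end{abstract}

\maketitle

\section{Model and Statement of Results}

The subject of this paper is the spectral type of a quasi one-dimensional Schr\"odinger operator with a decaying random potential. Summable variances are known to give purely absolutely continuous (ac) spectrum at energies where all channels are open. We show that the same holds at the other energies once the disorder mixes the channels, and that summability cannot be weakened.

We write $\Sym(m)$ for the real symmetric $m\times m$ matrices. Fix $D\in\Sym(m)$, and let $q=(q_n)_{n\in\Z}$ be independent $\Sym(m)$-valued random variables of mean zero. On $\ell^2(\Z;\C^m)$ we study $H:=\Delta+D+q$, that is,
\begin{equation}
(Hu)(n):=-u(n-1)-u(n+1)+(D+q_n)\,u(n)\,.
\end{equation}
Let $\mu_1<\mu_2<\cdots$ be the distinct eigenvalues of $D$ and $\Pi_j$ their spectral projections. Channel $j$ is \emph{open} at the energy $E$ if $|\mu_j-E|<2$ and \emph{closed} if $|\mu_j-E|>2$. The numbers $\mu_j\pm2$ are the \emph{thresholds}. We denote by $\Pi$ the sum of the $\Pi_j$ over the open channels, and put
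$$
\Sigma:=\sigma(\Delta+D)=\bigcup_j\,[\mu_j-2,\mu_j+2]\,,\qquad I_D:=\bigcap_j\,[\mu_j-2,\mu_j+2]\,.
$$

We call $M\in\Sym(m)$ a \emph{fluctuation} of $q$ if for each $\epsilon>0$ there is $c>0$ with the following property. For all large positive $n$ there is a pair of random matrices $(q_n^0,q_n^1)$, each distributed as $q_n$, such that
\begin{equation}\label{eq:fluct}
\PP\big(\,\|t^{-1}(q_n^1-q_n^0)-M\|<\epsilon\ \text{ for some real }t\neq0\,\big)\geq c\,.
\end{equation}
Let $\MM$ be the set of fluctuations. The basic case is
\begin{equation}\label{eq:basic}
q_n=a_nW_n\,,\qquad a_n\in\R\setminus\{0\}\,,\qquad W_n\ \text{independent copies of a centered }W.
\end{equation}
Here $\MM$ contains all differences of points in the support of $W$, and it has the same linear span as this support. We define
\begin{equation}
I_{D,\MM}:=\bigcap_{\TT}\sigma(\Delta+D|_{\TT})\,,
\end{equation}
where $\TT$ runs through the non-zero subspaces of $\R^m$ that are invariant under $D$ and $\MM$. Thus $I_D\subseteq I_{D,\MM}\subseteq\Sigma$. We say that $q$ is \emph{irreducible} if $\R^m$ is the only such subspace. Finally, let $\EE$ be the finite set consisting of the thresholds and of the points $(\mu_j+\mu_l)/2$ with $|\mu_j-\mu_l|>4$. It does not meet the interior of $I_D$.

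\begin{theorem}\label{thm:pure}
Suppose that $\sum_n\E\|q_n\|^2<\infty$. Then, almost surely, $\sigma_{\rm ac}(H)=\Sigma$, there is no singular continuous spectrum, and $H$ has no eigenvalue in $I_{D,\MM}\setminus\EE$. In particular, if $q$ is irreducible, then almost surely the spectrum of $H$ is purely ac in $\Sigma\setminus\EE$.
\end{theorem}

The set $I_{D,\MM}$ is optimal, and $\EE$ cannot be reduced to the thresholds. Both facts are shown in Appendix C. Our second result is a converse.

\begin{theorem}\label{thm:converse}
Suppose that $\|q_n\|\leq\delta_n$ with constants $\delta_n\to0$ as $|n|\to\infty$, and that $\sigma_n^2:=\E\|q_n\|^2$ satisfies $\sum_{n>0}\sigma_n^2=\sum_{n<0}\sigma_n^2=\infty$. Let $J\subset\Sigma$ be an interval without thresholds. Assume that for some $c>0$, all $n$, and all eigenvectors $v\in\ran\Pi$ of $D$,
\begin{equation}\label{eq:coupling}
\E|\Pi q_nv|^2\geq c\,\sigma_n^2\,|v|^2\,.
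\end{equation}
Then almost surely $H$ has no ac spectrum in $J$.
\end{theorem}

In the case \eqref{eq:basic}, condition \eqref{eq:coupling} says that $\Pi Wv$ is not almost surely zero. In the interior of $I_D$ this is automatic if $q$ is irreducible and $W\not\equiv0$.

For diagonal potentials neither the set $\EE$ nor condition \eqref{eq:coupling} is needed.

\begin{theorem}\label{thm:strip}
Suppose that the graph on $\{1,\ldots,m\}$ with edges $\{y,y'\}$, $D_{yy'}\neq0$, is connected. Let $q_n=\diag(V_{n,1},\ldots,V_{n,m})$ with independent centered $V_{n,y}$.
\begin{itemize}
\item[(a)] Assume that $\sum_{n,y}\E V_{n,y}^2<\infty$, and that $\PP(V_{n,y}=a)\leq1-c$ for some $c>0$, all $a$ and $y$, and all large positive $n$. Then almost surely the spectrum of $H$ is purely ac in the entire closed set $\Sigma$.
\item[(b)] Assume that $V_{n,y}=a_n\omega_{n,y}$, where the $\omega_{n,y}$ are identically distributed, bounded and non-constant, and $(a_n)$ is bounded with $\sum_{n>0}a_n^2=\sum_{n<0}a_n^2=\infty$. Then almost surely $\sigma_{\rm ac}(H)=\emptyset$.
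\end{itemize}
\end{theorem}

\medskip
\noindent{\bf Remarks:} The scalar case $m=1$ goes back to Delyon, Simon, and Souillard~\cite{DSS}; see also Kiselev, Last, and Simon~\cite{KLS}. For uniformly bounded matrix potentials with summable variances, Froese, Hasler, and Spitzer~\cite{FHS} proved that $\sigma_{\rm ac}(H)\supseteq\Sigma$ and that the spectrum is purely ac in the interior of $I_D$. Another proof of the latter is in Sadel~\cite{Sa}. The closest earlier work is that of Gonz\'alez and Sadel~\cite{GS}. They removed the boundedness assumption and showed that the singular spectrum in $\Sigma$ consists of eigenvalues which can accumulate only at thresholds. They observed that such eigenvalues occur when channels decouple, and expected them to disappear under sufficient mixing. The new assertion in Theorem~\ref{thm:pure} is the absence of eigenvalues, which confirms this expectation and identifies the mixing required. Step 1 of our proof is a variant of their argument.

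For diagonal potentials with absolutely continuous single-site laws, Jak\v{s}i\'c and Last~\cite{JL} showed that the ac spectrum is almost surely pure on its essential support. Their method rests on spectral averaging and does not cover singular laws.

\medskip
\noindent{\bf Example.} Let $\Delta+D$ be the Dirichlet Laplacian of the strip $\Z\times\{1,\ldots,L\}^d$. For $d,L\geq2$ the set $I_D$ has empty interior, so that \cite{FHS,GS} exclude embedded eigenvalues nowhere. Let $V_{n,y}=a_{|n|}\omega_{n,y}$ with a bounded sequence $a_n\neq0$ and independent signs $\omega_{n,y}=\pm1$, or any other bounded centered non-constant law. By Theorem~\ref{thm:strip} exactly one of two things happens almost surely. If $\sum a_n^2<\infty$, the spectrum is purely ac on all of
$$
\Sigma=\big\{E:\ |E|\leq2+2d\cos(\pi/(L+1))\big\}\,.
$$
If $\sum a_n^2=\infty$, there is no ac spectrum.

\medskip
\noindent{\bf Remarks:} Our treatment of eigenvalues starts from a Lyapunov--Schmidt reduction, as in the work of Agmon, Herbst, and Maad Sasane~\cite{AHM} and of Maad Sasane and Papalazarou~\cite{MP}. They show that an embedded eigenvalue persists only on a manifold of positive codimension. Such a manifold may carry a singular product measure, and we rule this out by taking mixed differences at several distant sites. The proof of Theorem~\ref{thm:converse} uses ideas from the stationary theory: the link between ac spectrum and determinism (Kotani and Simon~\cite{KS}), the Lie algebra generated by the transfer matrices (Goldsheid and Margulis~\cite{GM}), and averaging over the free phases at weak coupling (Schulz-Baldes~\cite{SB}). We do not decide whether thresholds can be eigenvalues for general irreducible $q$, nor what happens in Theorem~\ref{thm:converse} when \eqref{eq:coupling} fails.

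\section{Proofs of Theorems \ref{thm:pure}, \ref{thm:converse} and \ref{thm:strip}}

Fix a compact interval $J\subset\Sigma$ without thresholds. Let $m_o\geq1$ be the rank of $\Pi$ on $J$, and $m_c:=m-m_o$. For $E\in J$ define $\lambda_j$ by $\lambda_j+\lambda_j^{-1}=\mu_j-E$, with $\lambda_j=e^{\ii\vartheta_j}$, $0<\vartheta_j<\pi$, in an open channel and $|\lambda_j|<1$ in a closed one. Choose $\gamma>0$ so that $|\lambda_j|\leq e^{-6\gamma}$ for all closed $j$ and all $E\in J$. Put
$$
Z:=\sum_j\lambda_j\Pi_j\,,\qquad\Omega:=(Z^{-1}-Z)^{-1}=:\sum_j\Omega_j\Pi_j\,.
$$

A \emph{solution} is a sequence $u:\Z\to\C^m$ with $(H-E)u=0$. Its data are $x_n=x_n(u):=(u(n),u(n+1))$. We write $a\cdot b$ for the bilinear product on $\C^m$, and $\langle u,v\rangle:=\sum_nu(n)\cdot v(n)$. For solutions, the Wronskian $u(n)\cdot v(n+1)-u(n+1)\cdot v(n)$ and the \emph{current} $\im\big(\overline{u(n)}\cdot u(n+1)\big)$ do not depend on $n$. The annihilator of a subspace $S$ with respect to the Wronskian is denoted by $S^\circ$, and $S$ is \emph{isotropic} if $S\subseteq S^\circ$. A subspace is \emph{real} if it is invariant under complex conjugation. The current vanishes on a real isotropic subspace.

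On $\C^{2m}$ we use the coordinates $x=(\alpha+\beta,Z\alpha+Z^{-1}\beta)$ and the norm $|x|^2=|\alpha|^2+|\beta|^2$, which is invariant under conjugation. Then $x_{n-1}=A(q_n)x_n$, where $A(q)=A_0(1+K(q))$ and, in the coordinates $(\alpha,\beta)$,
\begin{equation}\label{eq:A}
A_0=\begin{bmatrix}Z^{-1}&0\\0&Z\end{bmatrix},\qquad
K(q)=\begin{bmatrix}\Omega q&\Omega q\\-\Omega q&-\Omega q\end{bmatrix}.
\end{equation}
Let $F^s$ and $F^+$ be the closed and open parts of $\{\beta=0\}$, and $F^u$ and $F^-$ those of $\{\alpha=0\}$. Put $F^c:=F^+\oplus F^-$ and write $x=x^s+x^c+x^u$. We have $(F^s)^\circ=F^s\oplus F^c$, and on this space the current equals
\begin{equation}\label{eq:current}
\sum_{j\ \rm open}\sin\vartheta_j\,\big(|\Pi_j\alpha|^2-|\Pi_j\beta|^2\big)\,.
\end{equation}

The following deterministic lemma is of a standard type. It is proved in Appendix A.

\begin{lemma}\label{lem:split}
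There is $\delta>0$ such that the following holds if $E\in J$ and $\|q_n\|\leq\delta$ for $n>N$.
\begin{itemize}
\item[(a)] There are linear maps $\Gamma_n:F^s\to F^c\oplus F^u$, $n\geq N$, such that $A(q_n)$ maps the graph of $\Gamma_n$ onto that of $\Gamma_{n-1}$. The map $\Gamma_n$ is a continuous function of $E$ and $(q_h)_{h>n}\in\ell^\infty$, and $\|\Gamma_n\|\leq C\sup_{h>n}\|q_h\|$. The solutions with data in these graphs form a space $S_+$ of dimension $m_c$, and they obey $|x_n|\leq2e^{-5\gamma(n-N)}|x_N|$.
\item[(b)] For any solution, $y_n:=x_n^c+x_n^u-\Gamma_nx_n^s$ satisfies $y_{n-1}=B_ny_n$, where
$$
B_n=A'+b_n(q_n)+O(\|q_n\|^2)\,.
$$
Here $A'$ is the restriction of $A_0$ to $F^c\oplus F^u$, so that $\|A'\|\leq1$, and $b_n$ is a uniformly bounded linear map which depends only on $E$ and $\Gamma_n$.
\item[(c)] Let $q_n\to0$ as $n\to\infty$. Then solutions in $S_+^\circ$ obey $|x_n|\leq e^{o(n)}$. If $S$ is a space of solutions with $S\cap S_+=\{0\}$, then $|x_n|\geq e^{-o(n)}|x_0|$ and $|x_n^s|=o(|x_n|)$, uniformly on $S$.
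\end{itemize}
\end{lemma}

Let $c_0$ be the space of potentials tending to zero at $\pm\infty$, with the supremum norm. For $q\in c_0$, the space $S_+$ consists of all solutions that decay exponentially at $+\infty$. Hence it is real and isotropic. Reflection gives a space $S_-$ for $-\infty$. We call the non-zero elements of $S_+\cap S_-$ \emph{bound states}. Let $X$ be the space with norm $\|u\|_\gamma:=\|e^{\gamma|n|}u\|_{\ell^2}$. The uniform decay in Lemma~\ref{lem:split}(a) gives the following compactness property.
\begin{itemize}
\item[(C)] If $q^{(i)}\to q$ in $c_0$ and $\psi_i$ is an $\ell^2$-normalized bound state of $q^{(i)}$ with energy in $J$, then along a subsequence the energies converge and $\psi_i$ converges in $X$ to a bound state of $q$.
\end{itemize}
In particular each $q\in c_0$ has only finitely many orthogonal bound states with energies in $J$.

We also use the following fact, which is seen by approximating $f$ in probability by functions of finitely many variables.
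\begin{itemize}
\item[(R)] Let $f$ be a measurable function of $q$. If $q'$ arises from $q$ by replacing some of the independent variables at sites $h>n$ by independent copies, then $f(q')-f(q)\to0$ in probability as $n\to\infty$.
\end{itemize}

\bigskip
\noindent{\it Proof of Theorem \ref{thm:pure}.} Almost surely $q\in c_0$, and then $\sigma_{\rm ess}(H)=\Sigma$ by Weyl's theorem.

\step{1} Almost surely the spectrum of $H$ in the interior of $J$ is purely ac, apart from the finitely many energies of bound states.

\medskip
Put $\hat q_n:=q_n1_{\{\|q_n\|\leq\delta\}}$, so that $\|\E\hat q_n\|\leq\delta^{-1}\E\|q_n\|^2$. For $0\leq N<L$ form $\|B_{N+1}\cdots B_L\|$ with the potential $\hat q_n1_{\{|n|\leq L\}}$. Let $b_{N,L}(E)$ be the sum of this norm and its analogue on the left half-line. By Lemma~\ref{lem:split}(b) and Lemma~\ref{lem:moment} of Appendix B, $\E\,b_{N,L}(E)^4$ is bounded uniformly in $E,N,L$. Fatou's lemma shows that, almost surely,
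\begin{equation}\label{eq:fatou}
\liminf_{L\to\infty}\int_Jb_{N,L}(E)^4\,dE<\infty\quad\text{for every }N\,.
\end{equation}
Fix such a $q\in c_0$, and $N$ with $\|q_n\|\leq\delta$ for $|n|>N$. Let $J'\subset J$ be a compact interval free of bound state energies, and let $H_L$ be the operator with potential $q_n1_{\{|n|\leq L\}}$.

By continuity, the spaces $x_0(S_+)$ and $x_0(S_-)$ of $H_L$ make an angle that is bounded below for $E\in J'$ and large $L$. Hence for any solution of $H_L$, the norm $|x_0|$ is at most a constant times the sum of $|y_N|$ and its left analogue. A bounded solution has $y_L=x_L^c$, and so it satisfies
\begin{equation}\label{eq:bdd}
|x_0|\leq C\,b_{N,L}(E)\,a\,,
\end{equation}
where $a$ is the sum of the norms of its $F^c$-components beyond $L$ and beyond $-L$.

As $z\to E+\ii0$, the spaces of solutions for $H_L-z$ that are square summable at $\pm\infty$ converge to the spaces of solutions of the form $Z^{|n|}\alpha$ for $\pm n\geq L$. A common element of the two limits has current both $\geq0$ and $\leq0$. By \eqref{eq:current} it lies in $S_+\cap S_-$, and so it vanishes. Therefore the resolvent kernel of $H_L$ extends continuously to $J'$.

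Let $f$ be a standard basis vector at site $0$ or $1$, and put $u:=(H_L-E-\ii0)^{-1}f$. The spectral measure of $f$ has density $d/\pi$ on $J'$, where $d:=\im\langle f,u\rangle$. The current of $u$ jumps by $d$ at the support of $f$. By \eqref{eq:current}, the bounded solution $\im u$ therefore has $a\leq C\sqrt d$. Now \eqref{eq:bdd} gives $d\leq Cb_{N,L}\sqrt d$, that is, $d\leq Cb_{N,L}^2$. By \eqref{eq:fatou} the densities are bounded in $L^2(J')$ along a subsequence. Their weak limit, the spectral measure of $f$ for $H$, is thus ac in the interior of $J'$. The vectors $f$ form a cyclic family, and Step 1 follows.

\medskip
Countably many $J$ cover $\Sigma$ up to the thresholds. So Step 1 gives the first two assertions of the theorem. It remains to exclude bound states with energy in $I_{D,\MM}\setminus\EE$.

For a compact interval $I\subset J$ with rational endpoints and $p\geq1$, let $\mathcal A_{I,p}\subset c_0$ be the set of potentials with $p$ linearly independent bound states at one common energy in $I$. This set is closed by (C).

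\step{2} There is a sequence $\mathcal N$ of integers $N\to\infty$ such that almost every $q$ has the following property. Let $q\in\mathcal A_{I,p}$, let $n_1,\ldots,n_k\geq0$ be distinct, and let $M_1,\ldots,M_k\in\MM$. Then for large $N\in\mathcal N$ there are $w_i^0,w_i^1\in\Sym(m)$ and real $t_i\neq0$, depending on $N$, with
\begin{equation}\label{eq:pairs}
w_i^0,\,w_i^1\to0\,,\qquad t_i^{-1}(w_i^1-w_i^0)\to M_i\,,
\end{equation}
such that for every $\tau\in\{0,1\}^k$, adding $w_i^{\tau_i}$ to $q$ at the sites $N+n_i$ gives a potential in $\mathcal A_{I,p}$.

\medskip
Let $p_N(q)$ be the probability that $q$ belongs to $\mathcal A_{I,p}$ after its values at the sites $N+n_i$ have been resampled. By (R), $p_N$ tends to the indicator function of $\mathcal A_{I,p}$ in probability. There are countably many choices of $I,p,n_1,\ldots,n_k$, so along one sequence $\mathcal N$ the convergence is almost sure for all of them.

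Fix a $q\in\mathcal A_{I,p}$ for which it holds, and $\epsilon>0$. Draw the pairs in \eqref{eq:fluct} for $M_i$ at the sites $N+n_i$, independently for different $i$, and put $w_i^\tau:=q^\tau_{N+n_i}-q_{N+n_i}$. All $k$ events in \eqref{eq:fluct} occur with a probability that is bounded below as $N\to\infty$. All $2^k$ potentials lie in $\mathcal A_{I,p}$ with probability at least $1-2^k(1-p_N(q))\to1$. Also $\|w_i^\tau\|<\epsilon$ with probability tending to one. So for large $N\in\mathcal N$ these events have a common outcome. Letting $\epsilon\to0$ slowly proves Step 2.

\medskip
From now on $q$ is a fixed potential as in Step 2. Suppose that $\psi$ is a real bound state with energy $E\notin\EE$ in the interior of $J$. We shall prove that $E\notin I_{D,\MM}$. Let $P$ be the $\ell^2$-orthogonal projection onto $S_+\cap S_-$, and $p$ its rank. Choose $I\ni E$ containing no other bound state energy.

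We need a space of test solutions. Let $\LL\supseteq S_-$ be a real isotropic space of dimension $m$. Then
$$
\dim(\LL\cap S_+^\circ)=2m-\dim(\LL+S_+)=m_o+\dim(\LL\cap S_+)\,.
$$
Let $\Phi$ be a real complement of $\LL\cap S_+$ in $\LL\cap S_+^\circ$. It is isotropic, has dimension $m_o$, and meets $S_+$ trivially. Its elements grow subexponentially in both directions, by Lemma~\ref{lem:split}(c) and $\LL\subseteq S_-^\circ$. Since $\psi\in\LL\cap S_+$, we can choose $\Phi$ so that $\langle\phi,\psi\rangle=0$ for all $\phi\in\Phi$.

\step{3} There are bounded linear maps $R:X\to X$ and $\eta:X\to\C$ with the following properties. For $f\in X$, the sequence
\begin{equation}\label{eq:R}
(H-E)Rf-\eta(f)\psi-f
\end{equation}
is supported in a fixed finite set. For complex matrix sequences $w$ of small supremum norm, the equation
\begin{equation}\label{eq:LS}
f=\eta(f)Rf-w(\psi+Rf)
\end{equation}
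has a solution $f(w)$ that is analytic in $w$ and obeys $\|f(w)\|_\gamma\leq2\|w\psi\|_\gamma$. If $w$ is small and $q+w\in\mathcal A_{I,p}$, then $\langle\phi,f(w)\rangle=0$ for all $\phi\in\Phi$.

\medskip
The operator $H-E$ is Fredholm on $X$. Indeed, after conjugation with the weight it is a compact perturbation of the direct sum of two block Toeplitz operators, whose symbols $D-E-\zeta-\zeta^{-1}$, $|\zeta|=e^{\pm\gamma}$, are invertible. Its kernel is $\ran P$. The map
$$
T(\chi,\eta):=(H-E)\chi-\eta\psi\,,\qquad\chi\in X\cap\ker P\,,\quad\eta\in\C\,,
$$
is injective, as one sees by pairing with $\psi$. Its range is closed and has finite codimension, so it has a complement spanned by finitely many finitely supported sequences. Let $f\mapsto(Rf,\eta(f))$ be the left inverse of $T$ that vanishes on this complement. This gives \eqref{eq:R}. By the implicit function theorem, \eqref{eq:LS} has a unique small solution, which is analytic in $w$. The bound on it follows from the equation.

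Now let $q+w\in\mathcal A_{I,p}$. Then $q+w$ has a space of bound states of dimension at least $p$ at some energy $E+\eta\in I$. By (C), as $w\to0$ we have $\eta\to0$, and the unit vectors of this space approach $\ran P$ in $X$. Hence $P$ maps the space bijectively onto $\ran P$. So it contains an element $\psi+\chi$ with $P\chi=0$ and $\|\chi\|_\gamma$ small. The eigenvalue equation for $\psi+\chi$ says that $T(\chi,\eta)$ solves \eqref{eq:LS}. Thus $f(w)=T(\chi,\eta)$, and $\langle\phi,T(\chi,\eta)\rangle=0$ for $\phi\in\Phi$ by summation by parts. This proves Step 3.

\medskip
Put $r_N:=|x_N(\psi)|\leq Ce^{-5\gamma N}$. Pass to a subsequence of $\mathcal N$ along which $x_N(\psi)/r_N$ and the subspaces $x_N(\Phi)$ converge. By Lemma~\ref{lem:split}, the first limit lies in $F^s$. Hence
$$
\psi(N+n)/r_N\to\psi_\infty(n):=Z^nv\,,\qquad v\in\R^m\setminus\{0\}\,,\quad\Pi v=0\,.
$$
The second limit lies in $(F^s)^\circ$ and in $\{x^s=0\}$, hence in $F^c$. It is real, isotropic and of dimension $m_o$. Let $\Phi_\infty$ be the space of solutions for $q=0$ with these data at $0$. Its elements have the form $\phi(n)=Z^n\alpha+Z^{-n}\beta$ with $\alpha,\beta\in\ran\Pi$. The current vanishes on $\Phi_\infty$, so $\alpha=0$ implies $\beta=0$ by \eqref{eq:current}. Consequently
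\begin{equation}\label{eq:onto}
\alpha\ \text{ranges over all of }\ran\Pi\ \text{ as }\phi\text{ ranges over }\Phi_\infty\,.
\end{equation}

On the space $\{u:e^{\gamma n}u\in\ell^2(\Z;\C^m)\}$ the operator $\Delta+D-E$ is invertible. Its inverse $G$ is convolution with a kernel $G(n)=\sum_jg_j(n)\Pi_j$, and $g_j(n)=\Omega_j\lambda_j^{|n|}$ for closed $j$.

\step{4} For all distinct $n_1,\ldots,n_k\geq0$, all $M_1,\ldots,M_k\in\MM$ and all $\phi\in\Phi_\infty$,
\begin{multline}\label{eq:multi}
\sum_\pi\phi(n_{\pi(k)})\cdot M_{\pi(k)}\,G(n_{\pi(k)}-n_{\pi(k-1)})\,M_{\pi(k-1)}\cdots\\
\cdots G(n_{\pi(2)}-n_{\pi(1)})\,M_{\pi(1)}\,\psi_\infty(n_{\pi(1)})=0\,,
\end{multline}
where $\pi$ runs through the permutations of $\{1,\ldots,k\}$.

\medskip
Choose $\phi_N\in\Phi$ with $x_N(\phi_N)\to x_0(\phi)$. By Lemma~\ref{lem:split}(c), $\|\phi_N\|_{-\gamma}\leq Ce^{\gamma N}$. Let $w=(w_1,\ldots,w_k)$ be complex symmetric matrices in a small fixed ball. Let $f_N$ be the solution of \eqref{eq:LS} when $w_i$ is placed at $N+n_i$. Then $\|f_N\|_\gamma\leq Cr_Ne^{\gamma N}$. Define
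$$
F_N(w):=r_N^{-1}\langle\phi_N,f_N\rangle\,,\qquad\chi_N(n):=r_N^{-1}(Rf_N)(N+n)\,.
$$
The sequences $e^{\gamma n}\chi_N$ are bounded in $\ell^2$, and $\eta(f_N)\to0$. By \eqref{eq:R} and \eqref{eq:LS}, every pointwise limit $\chi$ of the $\chi_N$ solves
$$
(\Delta+D-E)\chi=-w(\psi_\infty+\chi)\,,\qquad e^{\gamma n}\chi\in\ell^2\,,
$$
where $w_i$ is now placed at $n_i$. For small $w$ this determines $\chi$, and $\psi_\infty+\chi=\sum_{l\geq0}(-Gw)^l\psi_\infty$. Moreover,
$$
r_N^{-1}\,\big|\eta(f_N)\,\langle\phi_N,Rf_N\rangle\big|\leq Cr_Ne^{3\gamma N}\to0\,.
$$
We insert \eqref{eq:LS} into $F_N$. It follows that the analytic functions $F_N$ are uniformly bounded and converge to
$$
F(w):=-\sum_{l\geq0}\langle\phi,w(-Gw)^l\psi_\infty\rangle\,.
$$
By Vitali's theorem all derivatives converge locally uniformly.

By Steps 2 and 3, $F_N$ vanishes at the $2^k$ points $w^\tau=(w_1^{\tau_1},\ldots,w_k^{\tau_k})$. Hence
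$$
0=\sum_\tau(-1)^{k-|\tau|}F_N(w^\tau)=\int_{[0,1]^k}\partial_{w_1}\cdots\partial_{w_k}F_N(w^\theta)\,[w_1^1-w_1^0,\ldots,w_k^1-w_k^0]\,d\theta\,,
$$
where $w^\theta_i:=w_i^0+\theta_i(w_i^1-w_i^0)$. Divide by $t_1\cdots t_k$ and use \eqref{eq:pairs}. In the limit we obtain $\partial_{w_1}\cdots\partial_{w_k}F(0)[M_1,\ldots,M_k]=0$, which is \eqref{eq:multi}.

\step{5} $E\notin I_{D,\MM}$.

\medskip
Let $\TT$ be the real span of the \emph{words}
$$
\Pi_{j_k}M_k\Pi_{j_{k-1}}\cdots\Pi_{j_1}M_1\Pi_{j_0}v\,,\qquad k\geq0\,,\quad M_i\in\MM\,.
$$
It contains $v$ and is invariant under $D$ and $\MM$. It suffices to show that $\Pi\TT=\{0\}$, for then $E\notin\sigma(\Delta+D|_\TT)$.

Suppose that some word with $j_k$ open is non-zero, and take the least possible length $k$. Then $k\geq1$, and in every such word of length $k$ the channels $j_0,\ldots,j_{k-1}$ are closed. Among all non-zero words of length $k$ that end in an open channel, choose one, $h$, for which $|\lambda_{j_1}\cdots\lambda_{j_{k-1}}|$ is maximal. Apply \eqref{eq:multi} to its matrices $M_1,\ldots,M_k$, with $n_1=s\geq0$ and $n_{l+1}-n_l=d_l\geq1$.

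Expand in the channels. The left side of \eqref{eq:multi} becomes a linear combination of exponentials $z_0^sz_1^{d_1}\cdots z_{k-1}^{d_{k-1}}$. Exponentials with different tuples $(z_0,\ldots,z_{k-1})$ are linearly independent. A non-zero term belongs to a permutation $\pi$, closed channels $i_0,\ldots,i_{k-1}$, an open channel $i_k$, and a choice $\zeta=\lambda_{i_k}^{\pm1}$ coming from $\phi$. It has
$$
|z_1\cdots z_{k-1}|=|\lambda_{i_0}|^{\pi(1)-1}\prod_{l=1}^{k-1}|\lambda_{i_l}|^{|\pi(l+1)-\pi(l)|}\,.
$$
If $\pi$ is not the identity, this is strictly less than $|\lambda_{i_1}\cdots\lambda_{i_{k-1}}|$, and hence less than the maximum. If $\pi$ is the identity, then $z_l=\lambda_{i_l}\zeta$ for $0\leq l<k$. Because $E\notin\EE$, different closed channels have different $|\lambda_j|$. So in this case the tuple determines $\zeta$ and all the channels.

It follows that the tuple $z_l=\lambda_{j_l}\lambda_{j_k}$ occurs in only one term. Its coefficient is $\Omega_{j_1}\cdots\Omega_{j_{k-1}}\,\alpha\cdot h$, which must vanish for all $\phi\in\Phi_\infty$. By \eqref{eq:onto} we get $h=0$. This contradiction proves Step 5 and the theorem. \qed

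\bigskip
\noindent{\it Proof of Theorem \ref{thm:converse}.} We may assume that $J$ is compact. Cutting one bond is a finite rank perturbation and does not change the ac spectrum. By symmetry it suffices to treat the restriction $H^+$ of $H$ to $n\geq1$.

Let $G_n^+(z)$ be the block at $n$ of the resolvent of $H$ restricted to $[n,\infty)$. For almost every $E$, the boundary values $G_n^+:=G_n^+(E+\ii0)$ exist almost surely. We shall show that $\im G_1^+=0$ almost surely, for almost every $E\in J$. The theorem then follows from Fubini's theorem, because the vectors at site $1$ form a cyclic family for $H^+$.

\step{1} The spaces $\LL_n:=\{(a,G_{n+1}^+a):a\in\C^m\}$ are isotropic and have non-negative current. They satisfy $A(q_n)\LL_n=\LL_{n-1}$ and $x_n(S_+)\subseteq\LL_n$.

\medskip
The first three properties hold because $G_n^+$ is symmetric, $\im G_n^+\geq0$, and $G_n^+(D+q_n-E-G_{n+1}^+)=1$. Let $u\in S_+$ and $z=E+\ii\epsilon$. Apply the resolvent on $[n+1,\infty)$ to the equation for $u$. This gives
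$$
|u(n+1)-G_{n+1}^+(z)u(n)|\leq\big(\epsilon\,\|\im G^+_{n+1}(z)\|\big)^{1/2}\,\|u\|_{\ell^2[n+1,\infty)}\,.
$$
Letting $\epsilon\to0$ proves the last property.

\medskip
We represent $m$-dimensional subspaces of $\C^{2m}$ by their Pl\"ucker vectors in $\Lambda^m\C^{2m}$. Put $\hat A(q):=\det(Z|_{\ker\Pi})\,\Lambda^mA(q)$. Then $\hat A_0:=\hat A(0)$ is a diagonal contraction. It restricts to a unitary $U$ on
$$
\Lambda_0:=\Lambda^{m_c}F^s\wedge\Lambda^{m_o}F^c\cong\Lambda^{m_o}F^c\,.
$$
Let $Q$ be the orthogonal projection onto $\Lambda_0$. For a linear map $Y$ of $F^c$, let $dY$ be the induced derivation of $\Lambda_0$. We have
$$
\hat A(q)=\hat A_0(1+\hat K(q))+O(\|q\|^2)
$$
with $\hat K$ linear in $q$. The compression of $\hat K(q)$ to $\Lambda_0$ is $dK^c(q)$ plus a scalar, where $K^c$ is the compression of $K$ to $F^c$. By \eqref{eq:A},
\begin{equation}\label{eq:freq}
A_0^hK^c(q)A_0^{-h}=\sum_\nu e^{\ii h\,\nu\cdot\vartheta}\,Y_\nu(q)\,,
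\end{equation}
with $Y_\nu$ linear in $q$. Here $\nu$ runs through the distinct integer vectors $\pm e_j\pm e_l$, with $j,l$ open.

For rational $t\in[0,1)$, let $n_i(t)$ be the least $n$ with $\sigma_1^2+\cdots+\sigma_n^2\geq i+t$. By Lemma~\ref{lem:phase} of Appendix B, along a subsequence of $i$ we have, for almost every $E$,
\begin{equation}\label{eq:equi}
\sum_{n_i(t)<h\leq n_i(t')}e^{\ii h\,\nu\cdot\vartheta}\;\E[q_h\otimes q_h]\to0
\end{equation}
for all rational $t<t'$ and all integer vectors $\nu\neq0$. Fix such an $E$ at which the boundary values exist.

Pass to a further subsequence along which the law of $\LL_{n_i(t)}$ converges for every rational $t$. By Step 1 and Lemma~\ref{lem:split}(a), the limit laws are carried by the spaces
\begin{equation}\label{eq:adm}
F^s\oplus\LL^c\,,\qquad\LL^c\subset F^c\ \text{ of dimension }m_o\text{, with non-negative current.}
\end{equation}
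Let $\ell_n$ be a unit Pl\"ucker vector of $\LL_n$, and put $\rho_n:=\E[\ell_n\ell_n^*]$. Then $\rho_{n_i(t)}$ has a limit $\rho(t)$. Its range lies in $\Lambda_0$ and is spanned by Pl\"ucker vectors of spaces \eqref{eq:adm}. Fix a $t$ for which the rank of $\rho(t)$ is minimal. Put $\mathcal V:=\ran\rho(t)$, and let $P$ now denote the orthogonal projection onto $\mathcal V$.

\step{2} There are finitely many $w_a\in\Sym(m)$ such that $\mathcal V$ is invariant under all $dY_\nu(w_a)$, and $\sum_a|\Pi w_av|^2\geq c|v|^2$ for all eigenvectors $v\in\ran\Pi$ of $D$.

\medskip
Let $\epsilon>0$ be small and rational. Put $n=n_i(t)$ and $n'=n_i(t+\epsilon)$, and let $P'$ be the projection onto $\ran\rho(t+\epsilon)$. In this step, norms of operators on $\Lambda^m\C^{2m}$ are Hilbert--Schmidt norms unless stated otherwise, and sums over $h$ run over $n<h\leq n'$. Note that $\sum_h\sigma_h^2\to\epsilon$.

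The product $T:=\hat A(q_{n+1})\cdots\hat A(q_{n'})$ is independent of $\ell_{n'}$, and $\E\|T\|^4\leq C$ by Lemma~\ref{lem:moment}. Since $T\ell_{n'}$ is a multiple of $\ell_n$, we have $|(1-P)T\ell_{n'}|\leq\|T\|\,|(1-P)\ell_n|$. Also $\E|(1-P)\ell_n|^2\to0$. By the Cauchy--Schwarz inequality, $\E|(1-P)T\ell_{n'}|^2\to0$. As $\rho(t+\epsilon)$ dominates a positive multiple of $P'$, we conclude that $\E\|(1-P)TP'\|^2\to0$. The variables $T_h:=\E[T\,|\,q_h]-\E T$ are the first terms of the orthogonal (Hoeffding) decomposition of $T$. Bessel's inequality thus gives
\begin{equation}\label{eq:bessel}
\|(1-P)(\E T)P'\|^2+\sum_h\E\|(1-P)T_hP'\|^2\to0\,.
\end{equation}
From $\E\hat A(q_h)=\hat A_0+O(\sigma_h^2)$ we obtain, for large $i$,
\begin{gather*}
\E T=\hat A_0^{\,n'-n}+O(\epsilon)\,,\\
\E\big\|T_h-\hat A_0^{\,h-n}\hat K(q_h)\hat A_0^{\,n'-h}\big\|^2\leq C\epsilon^2\sigma_h^2\,.
\end{gather*}

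Let $P'':=U^{n'-n}P'U^{n-n'}$. The first term in \eqref{eq:bessel} shows that $\|(1-P)P''\|\leq C\epsilon$ for large $i$. By the choice of $t$, the rank of $P''$ is at least that of $P$. So for small $\epsilon$ the ranks agree, and $\|P-P''\|\leq C\epsilon$. In the second term of \eqref{eq:bessel} we replace $1-P$ by the smaller projection $Q-P$, insert the approximation of $T_h$, and replace $P''$ by $P$. The scalar part of $\hat K$ drops out, and we find
$$
\limsup_{i\to\infty}\sum_h\E\big\|(Q-P)\,U^{h-n}\,dK^c(q_h)\,U^{n-h}P\big\|^2\leq C\epsilon^3\,.
$$
Insert \eqref{eq:freq} and expand the square. The cross terms vanish in the limit by \eqref{eq:equi}. Hence
$$
\limsup_{i\to\infty}\ \epsilon^{-1}\sum_h\sum_\nu\E\big\|(Q-P)\,dY_\nu(q_h)P\big\|^2\leq C\epsilon^2\,.
$$
The tensors $\epsilon^{-1}\sum_h\E[q_h\otimes q_h]$ are bounded and positive semidefinite. Take a limit point, first as $i\to\infty$ and then as $\epsilon\to0$, and write it as $\sum_aw_a\otimes w_a$. The last inequality gives $(Q-P)\,dY_\nu(w_a)P=0$. The lower bound comes from \eqref{eq:coupling}.

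\step{3} $\mathcal V$ contains the Pl\"ucker vector $\ell^-$ of $F^s\oplus F^-$.

\medskip
The maps $Y$ with $dY\,\mathcal V\subseteq\mathcal V$ form a complex Lie algebra $\mathfrak g$. Let $Y[b]$ denote the map $(\alpha,\beta)\mapsto(0,b\alpha)$ of $F^c$. For $w=w_a$ put $w_{jl}:=\Pi_jw\Pi_l$. By \eqref{eq:A}, for open $j\neq l$,
\begin{align*}
Y_{e_j+e_l}(w)&=-Y[\Omega(w_{jl}+w_{lj})]\,,&Y_{e_l-e_j}(w)&=\diag(\Omega w_{jl},-\Omega w_{lj})\,,\\
Y_{2e_j}(w)&=-Y[\Omega w_{jj}]\,,&Y_0(w)&=\textstyle\sum_{j\ \rm open}\diag(\Omega w_{jj},-\Omega w_{jj})\,.
\end{align*}
Therefore, for all open $j$ and $l$, equal or not,
$$
[\,Y_{e_l-e_j}(w),\,Y_{e_j+e_l}(w)\,]=2\,\Omega_j\Omega_l\,Y[w_{lj}w_{jl}]\,.
$$
It follows that $Y[b]\in\mathfrak g$ for $b:=\sum_a\sum_{l\ \rm open}\Pi_lw_a\Pi w_a\Pi_l$. By Step 2, $b$ is positive definite on $\ran\Pi$.

Now take a space \eqref{eq:adm} whose Pl\"ucker vector lies in $\mathcal V$. By \eqref{eq:current}, $\LL^c\cap F^-=\{0\}$, so $\LL^c$ is a graph $\beta=r\alpha$. The map $\exp(sY[b])$ takes it to the graph $\beta=(r+sb)\alpha$, which tends to $F^-$ as $s\to\infty$. Hence $\ell^-\in\mathcal V$.

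\step{4} $\im G_1^+=0$ almost surely.

\medskip
Otherwise there is a unit vector $v\in\R^m$ such that $g:=v\cdot G_1^+v$ has $\im g>0$ on an event $\mathcal A$ of positive probability. For $\zeta\in\C$ let $\mathcal B(\zeta)$ be the $m$-dimensional space of solutions with
$$
u(0)\in\C v\,,\qquad v\cdot u(1)=\zeta\;v\cdot u(0)\,.
$$
The space $x_0(\mathcal B(g))$ meets $\LL_0$ in the vector $(v,G_1^+v)$. On $\mathcal B(g)$ the current equals $|u(0)|^2\im g$. So on $\mathcal A$ an element of $\mathcal B(g)\cap S_+$ has $u(0)=0$, and it vanishes because its data lie in $\LL_0$.

The space $x_n(\mathcal B(\zeta))$ has a Pl\"ucker vector $\kappa_n(\zeta)=\kappa_n'+\zeta\kappa_n''$, where $\kappa_n'$ and $\kappa_n''$ are real and depend only on $q_1,\ldots,q_n$. In particular $|\kappa_n(g)|\geq|\kappa''_n|\im g$. Let $\tilde q$ be an independent copy of $q$, with vectors $\tilde\ell_n$. Let $g_n$ be the value of $g$ for the potential $(q_1,\ldots,q_n,\tilde q_{n+1},\ldots)$. Then $\kappa_n(g_n)\wedge\tilde\ell_n=0$. So on $\mathcal A$,
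$$
\frac{|\kappa_n(g)\wedge\tilde\ell_n|}{|\kappa_n(g)|}\leq C\,\frac{|g-g_n|}{\im g}\,.
$$
The right side tends to zero in probability by (R), and the left side is bounded. Average the square of the left side over $\tilde q$, and take $n=n_i(t)$. Along a subsequence the average tends to zero for almost every $q\in\mathcal A$. Fix such a $q$ and a limit point $\mathcal B_\infty$ of the spaces $x_n(\mathcal B(g))$. Since $\rho_n\to\rho(t)$, its Pl\"ucker vector $\kappa$ satisfies $\kappa\wedge\mathcal V=0$.

By Step 3, $\mathcal B_\infty$ contains a non-zero $x\in F^s\oplus F^-$. By Lemma~\ref{lem:split}(c), $x^s=0$, and so $x$ has negative current. But the current is non-negative on $\mathcal B_\infty$. This contradiction finishes the proof. \qed

\bigskip
\noindent{\it Proof of Theorem \ref{thm:strip}.} (a). Resampling the single variable $V_{n,y}$ shows that $\MM$ contains all coordinate projections. An invariant subspace is therefore spanned by coordinate vectors, and connectedness makes $q$ irreducible. By Theorem~\ref{thm:pure}, it remains to show that a fixed energy $E$ is almost surely not an eigenvalue.

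Let $\mathcal A$ be the event that $\dim\ker(H-E)=p$, where $1\leq p\leq2m$. Suppose that $q\in\mathcal A$ and that an eigenfunction $\psi$ does not vanish at the site $x=(n,y)$. Change $V_x$ by $t\neq0$. Any $\psi'$ in the new kernel satisfies $t\,\psi(x)\psi'(x)=0$. So it vanishes at $x$ and lies in the old kernel. Hence the new potential is not in $\mathcal A$.

An eigenfunction cannot vanish at both $n$ and $n+1$. Let $q^x$ arise from $q$ by resampling $V_x$. Summing over the $2m$ sites of these two columns, we obtain for large $n$
$$
\sum_x\PP(q\in\mathcal A,\ q^x\notin\mathcal A)\geq c\,\PP(\mathcal A)\,.
$$
The left side tends to zero by (R). Thus $\PP(\mathcal A)=0$.

(b). Again it suffices to treat $H^+$. Suppose first that $a_n\to0$ as $n\to\infty$. For a real unit vector $v\in\ran\Pi$ we have $\Pi_{yy}\geq v_y^2$, and so
$$
\E|\Pi q_nv|^2=a_n^2\,\E[\omega^2]\sum_yv_y^2\,\Pi_{yy}\geq a_n^2\,\E[\omega^2]/m\,.
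$$
Hence \eqref{eq:coupling} holds for every $J$, and the proof of Theorem~\ref{thm:converse} applies. Outside $\Sigma$ the spectrum of $H^+$ is discrete.

Now suppose that $|a_n|$ is bounded below along a sequence $n\to\infty$. We use the product of $\PP$ with normalized Lebesgue measure on a bounded interval containing all the spectra. Let $G(x,x')$ be the resolvent kernel of $H^+$ at $E+\ii0$. By Kolmogorov's weak type inequality, the set $\{|G(x,x')|>s\}$ has measure at most $C/s$, uniformly in $x$ and $x'$.

Fix a site $o$ in column $1$, and put $u:=G(\cdot,o)$ and $g:=u(o)$. The current of $u$ is $\im g$, so that $\im g\leq|u(n)|\,|u(n+1)|$. Resample $V_x$ at $x=(n,y)$. This changes $V_x$ by a bounded amount $t$ and $g$ to $g'$, where
$$
t\,u(x)^2=(g-g')\,(1+tG(x,x))\,.
$$
The right side tends to zero in measure by (R). Given $E$ and $q$, we have $|t|\geq c'$ with probability at least $c'$, for some fixed $c'>0$. Hence $u(n)\to0$ in measure along our sequence, while $u(n+1)$ is bounded in measure. So $\im g=0$ almost everywhere, for every $o$. \qed

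\section*{Appendix A: Proof of Lemma \ref{lem:split}}

Write $A(q)$ in blocks $A_{ij}$ with respect to $F^s\oplus(F^c\oplus F^u)$. The blocks are affine in $q$. At $q=0$ they reduce to $\diag(A_s,A')$, with $\|A_s^{-1}\|\leq e^{-6\gamma}$ and $\|A'\|\leq1$.

(a). The matrix $A(q)$ maps the graph of $\Gamma$ onto that of
$$
\mathcal G_q(\Gamma):=(A_{21}+A_{22}\Gamma)(A_{11}+A_{12}\Gamma)^{-1}\,.
$$
On the unit ball, $\mathcal G_q$ differs from $\mathcal G_0:\Gamma\mapsto A'\Gamma A_s^{-1}$ by $O(\|q\|)$ in the $C^1$ norm. For $\|q\|\leq\delta$ with $\delta$ small, it therefore maps the ball into itself with Lipschitz constant $e^{-5\gamma}$, and $\|(A_{11}+A_{12}\Gamma)^{-1}\|\leq e^{-5\gamma}$. Hence the limit
$$
\Gamma_n:=\lim_{L\to\infty}\mathcal G_{q_{n+1}}\circ\cdots\circ\mathcal G_{q_L}(0)
$$
exists uniformly in $E$ and $q$, and $\|\Gamma_{n-1}\|\leq e^{-5\gamma}\|\Gamma_n\|+C\|q_n\|$. On the graphs we have $x_{n-1}^s=(A_{11}+A_{12}\Gamma_n)x_n^s$, which gives the decay.

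(b). The vector $x_n$ is the sum of $y_n$ and an element of the graph of $\Gamma_n$. Hence $B_n=A_{22}-\Gamma_{n-1}A_{12}$. Now use that $A_{12}$ is linear in $q_n$ and that $\Gamma_{n-1}=\mathcal G_0(\Gamma_n)+O(\|q_n\|)$.

(c). The spaces $x_n(S_+^\circ)$ converge to $F^s\oplus F^c$, on which $A_0^{-1}$ is a contraction. So $|x_{n}|\leq(1+o(1))|x_{n-1}|$ on $S_+^\circ$.

On $S$ we have $|y_N|\geq c|x_0|$. By (b), $|y_n|\geq(1-o(1))|y_{n-1}|$, and this gives the lower bound on $|x_n|$. Furthermore $|x_n^s|\leq e^{-6\gamma}|x_{n-1}^s|+o(1)|x_{n-1}|$. The ratio $\tau_n:=|x_n^s|/|y_n|$ therefore obeys $\tau_n\leq e^{-5\gamma}\tau_{n-1}+o(1)$ for large $n$, uniformly on $S$. Hence $\tau_n\to0$ uniformly. \qed

\section*{Appendix B: Two estimates}

\begin{lemma}\label{lem:moment}
Let $B_h=B+Y_h$, $1\leq h\leq L$, be random matrices, where $B$ is deterministic, $\|B\|\leq1$ and $\|Y_h\|\leq C$. Let $\mathcal F_h$ be decreasing $\sigma$-algebras such that $Y_h$ is $\mathcal F_h$-measurable and
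$$
\big\|\E[Y_h|\mathcal F_{h+1}]\big\|+\E\big[\|Y_h\|^2\big|\mathcal F_{h+1}\big]\leq s_h
$$
for constants $s_h$. Then $\E\|B_1\cdots B_L\|^4\leq C'\exp(C'\sum_hs_h)$, where $C'$ depends only on $C$ and the dimension.
\end{lemma}

\begin{proof}
For any vector $v$,
$$
|B_hv|^4\leq|Bv|^4+4|Bv|^2\operatorname{Re}\big(\overline{Bv}\cdot Y_hv\big)+C''\|Y_h\|^2|v|^4\,.
$$
Take $v=B_{h+1}\cdots B_Le$ with a basis vector $e$, condition on $\mathcal F_{h+1}$, and iterate.
\end{proof}

\begin{lemma}\label{lem:phase}
Let $\nu\neq0$ be an integer vector indexed by the open channels. If $c^{(i)}$ are finitely supported sequences with $\|c^{(i)}\|_{\ell^2}\to0$, then $\sum_hc^{(i)}_he^{\ii h\,\nu\cdot\vartheta(E)}\to0$ in measure on $J$.
\end{lemma}

\begin{proof}
The derivative of $\nu\cdot\vartheta(E)$ is $\sum_j\nu_j(4-(\mu_j-E)^2)^{-1/2}$. Its analytic continuation to the upper half plane is unbounded near $\mu_j+2$, where $j$ is the largest index with $\nu_j\neq0$. So $\nu\cdot\vartheta$ is real analytic and not constant, and it maps Lebesgue measure on $J$ to an ac measure on the circle. By Parseval's identity, $\sum_hc_h^{(i)}e^{\ii h\theta}\to0$ in measure on the circle. The claim follows.
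\end{proof}

In \eqref{eq:equi} this is applied to each entry of $\E[q_h\otimes q_h]$. The sum of $\sigma_h^4$ over a block tends to zero because $\sigma_h\to0$.

\section*{Appendix C: Sharpness of Theorem \ref{thm:pure}}

(a). \emph{The set $I_{D,\MM}$ cannot be enlarged.} Let $q_n$ be as in \eqref{eq:basic} for $n\neq0$, with $W$ bounded and $a\in\ell^2$. Let $E\notin I_{D,\MM}$. Then there is a subspace $\TT\neq\{0\}$, invariant under $D$ and $W$, on which all channels are closed at $E$. Let $w:=Z-Z^{-1}$ on $\TT$ and $w:=0$ on $\TT^\perp$. Let $q_0=\pm w$ with equal probabilities, which does not affect $\MM$.

Suppose that $q_0=w$ and that all other $q_n$ vanish. Then $Z^{|n|}v$, $v\in\TT$, is an eigenfunction, and $E$ is an isolated eigenvalue of the restriction of $H$ to the $\TT$-channels. Such an eigenvalue is stable under small perturbations. Hence, if $\sup_n|a_n|$ is small, $H$ has an eigenvalue in any prescribed neighborhood of $E$ with probability at least $1/2$.

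\medskip
(b). \emph{The midpoints in $\EE$ cannot be omitted.} Let $\R^5=\R^3\oplus\R^2$ and $\Theta:=1\oplus(-1)$. Let $D$ anticommute with $\Theta$ and have the eigenvalues $0,\pm3,\pm4$. For $n\geq1$ let $q_n=2^{-n}W_n$, where $W$ is uniformly distributed in the unit ball of the symmetric matrices that anticommute with $\Theta$. These matrices generate the full matrix algebra, so $q$ is irreducible. The energy $E=0$ lies in $\Sigma$ and is not a threshold, and $m_c=4$.

The involution $u(n)\mapsto(-1)^n\Theta u(n)$ acts on the solutions on $n\geq0$ and preserves $S_+$. Its fixed space $\LL$ is real, isotropic and of dimension $5$. For $q=0$ the involution exchanges the channels $\mu$ and $-\mu$, and so it has trace zero on $F^s$. Since $x_n(S_+)\to F^s$, it has trace zero on $S_+$. Thus $\dim(S_+\cap\LL)=2$.

The matrices $A(w)$, $w\in\Sym(5)$, generate ${\rm Sp}(10,\R)$ as a semigroup. Indeed, $A(-D)$ is the standard complex structure, which has order four, and its products with the $A(w)$ give all symmetric shears. This group acts transitively on the real isotropic subspaces of dimension $4$. So there are $w_{-L},\ldots,w_0$ such that the potential with these values, and with $q_n=0$ for $n<-L$, has $S_-\subset\LL$. Let $q_n=\pm w_n$ with independent fair signs for $-L\leq n\leq0$, and $q_n=0$ for $n<-L$. With probability at least $2^{-L-1}$ we then have $\dim(S_+\cap S_-)\geq2+4-5=1$. So $0$ is an embedded eigenvalue with positive probability.

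\begin{thebibliography}{99}

\bibitem{AHM} S.~Agmon, I.~Herbst, and S.~Maad Sasane:
{\em Persistence of embedded eigenvalues},
J. Funct. Anal. {\bf 261} (2011), 451--477.

\bibitem{DSS} F.~Delyon, B.~Simon, and B.~Souillard:
{\em From power pure point to continuous spectrum in disordered systems},
Ann. Inst. H. Poincar\'e Phys. Th\'eor. {\bf 42} (1985), 283--309.

\bibitem{FHS} R.~Froese, D.~Hasler, and W.~Spitzer:
{\em On the AC spectrum of one-dimensional random Schr\"odinger operators with matrix-valued potentials},
arXiv:0912.0294.

\bibitem{GM} I.Ya.~Goldsheid and G.A.~Margulis:
{\em Lyapunov indices of a product of random matrices},
Russian Math. Surveys {\bf 44} (1989), no.~5, 11--71.

\bibitem{GS} H.~Gonz\'alez and C.~Sadel:
{\em Absolutely continuous spectrum for Schr\"odinger operators with random decaying matrix potentials on the strip},
arXiv:2202.02936.

\bibitem{JL} V.~Jak\v{s}i\'c and Y.~Last:
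{\em Spectral structure of Anderson type Hamiltonians},
Invent. Math. {\bf 141} (2000), 561--577.

\bibitem{KLS} A.~Kiselev, Y.~Last, and B.~Simon:
{\em Modified Pr\"ufer and EFGP transforms and the spectral analysis of one-dimensional Schr\"odinger operators},
Commun. Math. Phys. {\bf 194} (1998), 1--45.

\bibitem{KS} S.~Kotani and B.~Simon:
{\em Stochastic Schr\"odinger operators and Jacobi matrices on the strip},
Commun. Math. Phys. {\bf 119} (1988), 403--429.

\bibitem{MP} S.~Maad Sasane and A.~Papalazarou:
{\em Perturbations of embedded eigenvalues for self-adjoint ODE systems},
arXiv:2106.03574.

\bibitem{Sa} C.~Sadel:
{\em Transfer matrices for discrete Hermitian operators and absolutely continuous spectrum},
arXiv:1903.10114.

\bibitem{SB} H.~Schulz-Baldes:
{\em Perturbation theory for Lyapunov exponents of an Anderson model on a strip},
Geom. Funct. Anal. {\bf 14} (2004), 1089--1117.

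\end{thebibliography}

\end{document}
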